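\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{intrem}{Remark}

\newcommand\C{\mathbb C}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\cM{\mathcal M}
\newcommand\one{\mathbf 1}
\newcommand\Sc[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Band}{Band}

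\title[Hall polynomials for tame algebras]{Hall polynomials for tame algebras via Schubert cells and elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide whether the existence of Hall polynomials extends from tame quivers to tame algebras. It does for all special biserial algebras, and thus for all gentle, string and Brauer graph algebras. Unlike for tame quivers, the polynomials depend on multiplicative relations between the band parameters and on their quadratic residue symbols.

It does not for tame algebras in general: there are tubular algebras and skew-gentle algebras with a Hall number that counts, up to a bounded error, the points of an elliptic curve.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}
Let $L$, $M$ and $N$ be finite dimensional modules over an $\F_q$-algebra. The Hall number $F^L_{M,N}$ counts the submodules $U\subset L$ with $U\simeq N$ and $L/U\simeq M$. If these numbers are polynomials in $q$, then the Hall algebra has a generic form in which $q$ is a variable.

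Such polynomials exist for discrete valuation rings by a classical theorem of Hall (\cite[Ch.~II]{Mac}). Ringel (\cite{Rin90}) establishes them for representation directed algebras and conjectures them for all representation finite algebras. Further cases of finite type are treated, among others, by Kasjan and Kosakowska (\cite{KK}), and by Chen and Yang (\cite{CY}), who consider one family of gentle algebras. In infinite type, Hubery (\cite{Hub}) proves their existence for extended Dynkin quivers. Deng and Ruan (\cite{DR}) refine his theorem and extend it to domestic weighted projective lines. These last results concern hereditary categories. They leave open whether tame algebras with relations have Hall polynomials, already in the case of gentle algebras or of $\F_q[x,y]/(xy)$.

Our question is motivated by the work \cite{LW} of Lorscheid and Weist, who recognize the representation type of a quiver from its varieties of subrepresentations. They control the tame side by Schubert cells that are adapted to strings, and they rule out such a description on the wild side by realizing curves of positive genus. We consider the finer varieties in which the isomorphism types of $U$ and $L/U$ are prescribed. Schubert cells of flag varieties yield Hall polynomials for all special biserial algebras. Curves of positive genus, however, appear already for tame algebras.

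\subsection*{Definition}
Let $A$ be an algebra over a finite field $k=\F_q$. All modules are finite dimensional. We say that $A$ \emph{has Hall polynomials} if for every finite extension $k'$ of $k$ and all $A\otimes k'$-modules $L$, $M$ and $N$, there are a finite extension $k''$ of $k'$ and a polynomial $\varphi\in\Q[t]$ such that
\[
 F^{L\otimes K}_{M\otimes K,\,N\otimes K}=\varphi(|K|)\qquad\text{for all finite extensions $K$ of $k''$.}
\]

A module over a special biserial algebra is described by a list of strings and by an invertible matrix $g_w$, the \emph{monodromy}, for each of finitely many bands $w$; see section \ref{strings}. Given $L$, $M$ and $N$, let $\Sigma$ be the disjoint union of the sets of eigenvalues in $\bar k$ of all their monodromies. The \emph{type} of $(L,M,N)$ consists of the following data.
\begin{enumerate}[label=(\alph*)]
 \item The strings and bands of each module, with their multiplicities.
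 \item The abstract set $\Sigma$ with the action of the Frobenius map, together with the module, the band and the Jordan type that belong to each $z\in\Sigma$.
 \item The valid relations $\prod_{z\in\Sigma}z^{n_z}=1$ and $\prod_{z\in\Sigma}z^{n_z}=-1$ in which $|n_z|$ is at most the algebraic multiplicity of $z$.
 \item The information which of $-1$ and the norms $\mathrm N_{k(z)/k}(z)$ are squares in $k$.
\end{enumerate}
In each dimension there are only finitely many types, even if $k$ varies.

\begin{thmA}\
 \begin{enumerate}
  \item\label{main1} Every special biserial algebra has Hall polynomials. More precisely, for every type there is a $\varphi\in\Q[t]$ such that $F^L_{M,N}=\varphi(q)$ for every prime power $q$ and every triple of this type over $\F_q$.
  \item\label{main2} If $L$, $M$ and $N$ are direct sums of string modules, then $\varphi$ can be chosen to depend on the strings only. Thus one polynomial serves for all finite fields.
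  \item\label{main3} In every positive characteristic, there are tame algebras without Hall polynomials. They occur both among tubular and among skew-gentle algebras.
 \end{enumerate}
\end{thmA}

\begin{intrem}
 Part \eqref{main1} makes no assumption on the growth or the global dimension of the algebra, which may also be infinite dimensional. It includes all gentle, string and Brauer graph algebras, as well as $k[x,y]/(xy)$.
\end{intrem}

\begin{intrem}
 The data (c) and (d) have no counterpart for tame quivers, and neither can be omitted (Examples \ref{ex1} and \ref{ex2}). Because of (d), the extension $k''$ in our definition is necessary even if all eigenvalues lie in $k'$.
\end{intrem}

\begin{intrem}
 We borrow several tools. The reduction in section \ref{frames} is a form of the method of Gelfand and Ponomarev (\cite{GP}), phrased like the iterated relative positions of B\'edard (\cite{Bed}) and Lusztig (\cite{Lus}). The operators in section \ref{coloured} are due to Howlett and Lehrer (\cite{HL80}) and to Joyal and Street (\cite{JS}). The idea of computing in Hall algebras of gentle type with flagged complexes and skein relations appears in the work \cite{Hai} of Haiden.
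\end{intrem}

\begin{intrem}
 The modules in part \eqref{main3} are suggested by Kontsevich's formula (\cite{Kon}) for the Hecke operators on parabolic bundles of rank two on $\P^1$ with four marked points. Since skew-gentle algebras are the closest relatives of gentle algebras, part \eqref{main3} puts a limit on generalizations of part \eqref{main1}. We do not classify the tame algebras that have Hall polynomials.
\end{intrem}

\subsection*{Proof of the main theorem}
A module over a special biserial algebra carries two flags at every vertex. Passing repeatedly to their relative positions recovers its strings, bands and monodromies (Lemma \ref{shape}). We introduce \emph{diagram functions}, which are weighted counts of refinements of these flags that lie in prescribed Schubert cells with respect to each other. They have the same span as the irreducible characters of the monodromies (Proposition \ref{span}), and this span is closed under the Hall product (Proposition \ref{product}). In both statements the coefficients are rational functions of $q$. Green's character formula leads back from characters to single modules, and the character sums that arise are determined by the type (Theorem \ref{polynomial} and Corollary \ref{eventual}). This proves parts \eqref{main1} and \eqref{main2}.

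For part \eqref{main3}, we consider a family of algebras with six simple modules, which has tubular and skew-gentle members. For suitable modules, the submodules in question are cut out by two conditions on cross ratios. These conditions define a smooth intersection of two quadrics in $\P^3$, whose number of points is not a polynomial (Theorem \ref{elliptic}).

\subsection*{Complementary results}
The proofs yield two more statements.
\begin{itemize}
 \item For special biserial algebras, the structure constants of the Hall product in a basis made of characters depend only on $q$ and on discrete invariants of the characters (Theorem \ref{characters}).
 \item An acyclic quiver has Hall polynomials if and only if it is not wild (Corollary \ref{wild}).
\end{itemize}

\section{Pairs of flags for special biserial algebras}

In this section, $k$ is an arbitrary field.

\subsection{Strings and bands}\label{strings}
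Let $Q$ be a finite quiver. An algebra $A=kQ/I$ is \emph{special biserial} if at most two arrows start and at most two arrows end at each vertex, and if for every arrow $\alpha$ there is at most one arrow $\beta$ with $\beta\alpha\notin I$ and at most one arrow $\beta$ with $\alpha\beta\notin I$.

We give every vertex two \emph{sides}. At a fixed vertex, the pairs $(\alpha,\beta)$ with $\beta\alpha\notin I$ form a partial matching between the incoming and the outgoing arrows. Hence we can attach the arrows to the sides in such a way that at most one arrow ends and at most one arrow starts at each side, and that
\begin{equation}\label{relation}
 \beta\alpha=0\qquad\text{whenever $\beta$ starts at the side at which $\alpha$ ends.}
\end{equation}
We fix this choice and write $\alpha:h\to h'$ for an arrow from the side $h$ to the side $h'$. Let $\cM(k)$ be the category of finite dimensional representations of $Q$ that satisfy \eqref{relation}. The $A$-modules form a full subcategory that is closed under submodules and quotients. So it suffices to study Hall numbers in $\cM(k)$, and from now on a \emph{module} is an object of $\cM(k)$.

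We recall the classification of these modules (\cite{GP}, \cite{BR}, and \cite{CB18} in this generality). For a cyclic word $w$ in the arrows and their inverses that is reduced and avoids the relations, and for $g\in\GL_n(k)$, the module $\Band(w,g)$ has one copy of $k^n$ for each position in $w$. One letter acts by $g$ and the others by the identity. String modules are defined similarly from finite words and copies of $k$. A \emph{band} is a primitive cyclic word, taken from a fixed set of representatives up to rotation and inversion. Every module is a direct sum of string modules and of modules $\Band(w,g_w)$ for distinct bands $w$. The multiplicities of the strings and the conjugacy classes of the $g_w$ form a complete set of invariants. We call the multiplicities of the strings together with the sizes $n_w$ of the matrices $g_w$ the \emph{outline} of the module.

\subsection{Frames}\label{frames}

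\begin{df}
 A \emph{frame} $\Gamma$ consists of a finite set of \emph{edges} $e$, each with two \emph{ends} and a dimension $n_e$; for each end of $e$ an ordered set of \emph{pieces} $a$ whose dimensions $n_a$ add up to $n_e$; and a set of disjoint pairs $\{a,a^*\}$ of distinct pieces of equal dimension. Pieces that are not paired are \emph{free}. Edges and pieces of dimension $0$ are discarded.

 An \emph{object} $V$ of $\Gamma$ consists of vector spaces $V_e$ of dimension $n_e$; for each end $h$ of $e$ a flag $P_h$ in $V_e$ whose subquotients $V_a$ are indexed by the pieces of $h$ and have dimension $n_a$; and an isomorphism $V_a\simeq V_{a^*}$ for each pair.
\end{df}

Let $X$ be a module and $h$ a side. We write $X_h$ for the space at the vertex of $h$. Let $B_h$ be the image of the arrow that ends at $h$ and $Z_h$ the kernel of the arrow that starts at $h$, where a missing arrow counts as a zero map. Then $B_h\subset Z_h\subset X_h$ is a flag, and $\alpha:h\to h'$ amounts to an isomorphism $X_h/Z_h\simeq B_{h'}$. Thus the modules with dimension vector $d$ and with ranks $r=(r_\alpha)$ are the objects of a frame $\Gamma(d,r)$. Its edges are the vertices of $Q$, its ends are the sides, and its free pieces are the $Z_h/B_h$.

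Let $V$ be an object of a frame $\Gamma$, and let $a$ and $b$ be pieces at opposite ends $h$ and $\bar h$ of an edge. The flag $P_{\bar h}$ induces a flag in $V_a$, whose subquotients we call $V_{ab}$. There is a canonical isomorphism $V_{ab}\simeq V_{ba}$. The family $m$ of the numbers $m_{ab}=\dim V_{ab}$ is the \emph{position} of $V$.

The \emph{derived frame} $\Gamma(m)$ has the pairs $\{a,a^*\}$ of $\Gamma$ as edges, with ends $a$ and $a^*$. The pieces of the end $a$ are the $(a,b)$, of dimension $m_{ab}$. The piece $(a,b)$ is free if $b$ is free, and it is paired with $(b,a)$ otherwise. The spaces $V_a\simeq V_{a^*}$ with their two induced flags form an object $\partial V$ of $\Gamma(m)$.

\begin{lemma}\label{bijection}
 The map $V\mapsto\partial V$ is a bijection from the isomorphism classes of objects of $\Gamma$ with position $m$ to the isomorphism classes of objects of $\Gamma(m)$.
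\end{lemma}

\begin{proof}
 Given an object of $\Gamma(m)$, split all of its flags, put $V_{ab}=k^{m_{ab}}$ if both $a$ and $b$ are free, and let $V_e=\bigoplus V_{ab}$ with its two obvious flags. This gives a preimage.

 Let $\partial V\simeq\partial W$. After arbitrary choices for the free pieces, we have isomorphisms $g_a:V_a\to W_a$ for all pieces that respect the pairs and the induced flags, such that $g_a$ and $g_b$ induce the same map $g_{ab}$ on $V_{ab}$. Two flags have a common splitting, so we can write $V_e=\bigoplus V_{ab}$ and $W_e=\bigoplus W_{ab}$. Then $\bigoplus_a g_a+\bigoplus_b g_b-\bigoplus_{a,b}g_{ab}$ respects both flags and induces all $g_a$ and $g_b$. Hence $V\simeq W$.
\end{proof}

A frame is \emph{terminal} if it has no free piece and every end has a single piece. A terminal frame is a union of cycles. Once these are oriented, its objects are classified by the conjugacy classes of the composite isomorphisms $g_c$ around the cycles $c$.

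Repeated derivation reaches a terminal frame after a bounded number of steps. Indeed, $\sum n_e$ decreases if there is a free piece. Otherwise $\sum n_e$ is unchanged, and the new number of edges is half the old number of pieces. This exceeds the old number of edges unless the frame was terminal. We call $(d,r)$, together with the sequence of positions up to the first terminal frame, the \emph{shape} of a module. This notion does not depend on $k$, and there are finitely many shapes for each $d$.

\begin{lemma}\label{shape}
 Shapes and outlines determine each other, independently of $k$. The cycles of the terminal frame correspond to the bands, and for suitable orientations $g_c$ is conjugate to the monodromy of the corresponding band.
\end{lemma}

\begin{proof}
 For a direct sum of string and band modules, all flags in all derived objects are spanned by the standard copies of $k$ and $k^{n_w}$, in a way that is dictated by the words. So the outline determines the shape.

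 Conversely, lift an object of the terminal frame step by step as in Lemma \ref{bijection}, using at each step the splittings provided by the previous one. The result is a direct sum of string modules and of one module $\Band(w_c^{\,r_c},g_c^{\pm1})$ for each cycle $c$. The strings, the bands $w_c$ and the exponents depend only on the shape. So the shape determines the outline. By Lemma \ref{bijection}, the classes of the $g_c$ parametrize the modules with this outline bijectively. Take $k=\C$. If $r_c>1$, then two eigenvalues of the monodromy of $w_c$ always differ by a root of unity, against surjectivity. If $w_c=w_{c'}$ for $c\neq c'$, then eigenvalues can be exchanged between $g_c$ and $g_{c'}$, against injectivity.
\end{proof}

\section{Hall polynomials for special biserial algebras}

From now on $k=\F_q$, and $k_n$ is its extension of degree $n$.

\subsection{Coloured flags}\label{coloured}
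A \emph{colour} of degree $|\rho|=d$ is an irreducible cuspidal complex representation $\rho$ of $\GL_d(k)$, one from each isomorphism class. We regard it as a functor on $d$-dimensional vector spaces and isomorphisms. Its dimension is $\prod_{i=1}^{d-1}(q^i-1)$. Let $\epsilon(\rho)=\pm1$ be the scalar by which $-1$ acts, let $\rho^\vee$ be the dual colour, and let $\one$ be the trivial character of $\GL_1(k)$. We fix invariant perfect pairings between $\rho$ and $\rho^\vee$ that are compatible with exchanging the factors. This is possible for $\rho=\rho^\vee$ because the irreducible representations of $\GL_d(k)$ have Schur index $1$ (\cite[\S12]{Zel}).

For a word $c=\rho_1\cdots\rho_r$ in the colours and a space $V$ of dimension $|c|=\sum|\rho_j|$, put
\[
 I_c(V)=\bigoplus_F\ \bigotimes_{j=1}^r\rho_j(F^j/F^{j-1}),
\]
where $F$ runs through the flags $0=F^0\subset\dots\subset F^r=V$ whose \emph{steps} $F^j/F^{j-1}$ have dimension $|\rho_j|$. Summing over $F$ gives a perfect pairing $\Sc--$ of $I_c(V)$ with $I_{c^\vee}(V)$, where $c^\vee=\rho_1^\vee\cdots\rho_r^\vee$. We denote adjoints by $\dagger$. A flag $P$ in $V$ with subquotients $V_a$ defines an inclusion
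\[
 \iota_P:\ \textstyle\bigotimes_a I_{c_a}(V_a)\longrightarrow I_c(V)
\]
onto the summands of the flags that refine $P$, where $c$ is the concatenation of the $c_a$.

Let $w\in S_r$. A flag $G$ is \emph{in position $w$ to $F$} if there is a decomposition $V=\bigoplus V_i$ with $F^j=\bigoplus_{i\leq j}V_i$ and $G^j=\bigoplus_{w(i)\leq j}V_i$. In this case, step $j$ of $F$ is canonically isomorphic to step $w(j)$ of $G$: two classes correspond if they have a common representative. The sum of these isomorphisms over all $F$ and $G$ is an operator $T_w:I_c(V)\to I_{wc}(V)$, which is natural in $V$.

\begin{lemma}[cf.\ \cite{HL80}, \cite{JS}]\label{hecke}
 We have $T_w^\dagger=T_{w^{-1}}$, and $T_wT_{w'}=T_{ww'}$ if $\ell(ww')=\ell(w)+\ell(w')$. If the simple transposition $s$ exchanges letters $\rho$ and $\rho'$ of degrees $d$ and $d'$, then
 \[
  T_s^2=\begin{cases} q^{dd'}&\text{if }\rho\neq\rho',\\
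  q^{d^2}+\epsilon(\rho)\,q^{d(d-1)/2}(q^d-1)\,T_s&\text{if }\rho=\rho'.\end{cases}
 \]
\end{lemma}

\begin{proof}
 The first two claims are standard properties of the Bruhat decomposition. The third can be checked for $r=2$. Let $U,U''\subset V$ have dimension $d$. The entry of $T_s^2$ from $U$ to $U''$ is the sum of $\rho(\phi)\otimes\rho'(\psi)$ over all common complements $U'$. Here $\phi:U\to U''$ is the projection along $U'$, and $\psi$ is the composite $V/U\simeq U'\simeq V/U''$. For $U=U''$, this sum is $q^{dd'}$.

 Let $U\neq U''$, and put $J=U\cap U''$ and $S=U+U''$. The entry commutes with all automorphisms of $V$ that preserve $U$ and $U''$. Those of the form $1+\eta$ with $\eta:V/U''\to J$ act trivially on $U''$, $V/U$ and $V/U''$, and they act on $U$ as the unipotent radical of the stabilizer of $J$. As $\rho$ is cuspidal, the entry vanishes unless $J=0$. In the same way, the maps $\eta:V/S\to U$ show that it vanishes unless $S=V$. If $V=U\oplus U''$, then $d=d'$, the map $\phi$ runs through all isomorphisms, and $\psi=-\phi^{-1}$. By the Schur orthogonality relations, the entry is zero for $\rho\neq\rho'$. For $\rho=\rho'$, it is $\epsilon(\rho)|\GL_d(k)|/\dim\rho$ times the exchange of the two factors, and this exchange is the entry of $T_s$.
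\end{proof}

In order to compare different fields, we use the following language. A \emph{palette} is a finite set with an involution $\vee$, two $\vee$-invariant functions $|\cdot|$ and $\epsilon$ with values in $\Z_{>0}$ and $\{\pm1\}$, and a distinguished element $\one$. A \emph{realization} over $k$ is an injective map into the set of colours that preserves this structure. Let $R\subset\Q(t)$ be the ring of rational functions without poles at prime powers. Note that $t$ and all cyclotomic polynomials are units in $R$.

We fix a palette. A \emph{Hecke element} from a word $c$ to a word $c'$ is an $R$-linear combination of symbols $T_w$ with $wc=c'$. It defines an operator in every realization by putting $t=q$. By Lemma \ref{hecke}, composites and adjoints of Hecke elements are given by Hecke elements that do not depend on the realization. Moreover, $\iota_P$ intertwines a tensor product of Hecke elements for the words $c_a$ with a Hecke element for their concatenation. We call $f$ a \emph{uniform combination} of $f_1,\dots,f_n$ if there are $r_i\in R$ such that $f=\sum r_i(q)f_i$ for all finite fields and all realizations.

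Let $c$ be a word in which equal letters are adjacent, and let $\rho$ occur $r_\rho$ times. If $s$ exchanges two letters $\rho$ of degree $d$, then $T'_s=\epsilon(\rho)q^{-d(d-1)/2}T_s$ satisfies $(T'_s-q^d)(T'_s+1)=0$. By \cite{HL80}, these operators identify the algebra of $\GL_n(k)$-endomorphisms of $I_c(k^n)$ with the tensor product of the Iwahori--Hecke algebras of the groups $S_{r_\rho}$ with parameters $q^{|\rho|}$. Therefore
\begin{equation}\label{bimodule}
 I_c(k^n)=\bigoplus_\lambda V^\lambda\otimes\bigotimes_\rho S^{\lambda(\rho)},
\end{equation}
where $\lambda(\rho)$ runs through the partitions of $r_\rho$ and $S^{\lambda(\rho)}$ is the Specht module. Let $\chi^\lambda$ be the character of $V^\lambda$. Every irreducible character of $\GL_n(k)$ equals $\chi^\lambda$ for a unique function $\lambda$ from the colours to the partitions.

\begin{lemma}\label{traces}
 For a Hecke element $T$ from $c$ to $c$, the function $g\mapsto\Tr(gT\,|\,I_c(k^n))$ is a uniform combination of the $\chi^\lambda$, where $\lambda$ is defined on the palette. Conversely, each such $\chi^\lambda$ is of this form for a Hecke element that does not depend on the realization.
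\end{lemma}

\begin{proof}
 Every $T_s$ is invertible over $R$. After conjugation, we may thus assume that equal letters of $c$ are adjacent. Now both claims follow from \eqref{bimodule}, since the character values of the Specht modules are polynomials in the parameter, and since the central idempotents of the generic Iwahori--Hecke algebra of $S_r$ have coefficients in $R$ (\cite[Chs.~7, 9, 10]{GPf}).
\end{proof}

\subsection{Diagram functions}
A \emph{colouring} of a frame assigns to each piece $a$ a word $c_a$ in the palette with $|c_a|=n_a$, such that $c_{a^*}=c_a^\vee$ for pairs and $c_a=\one\cdots\one$ for free pieces. For an end $h$, let $c_h$ be the concatenation of the words of its pieces.

Let $V$ be an object. For a pair, let $\Omega_a\in I_{c_a}(V_a)\otimes I_{c_{a^*}}(V_{a^*})$ be the tensor dual to the pairing, where $V_a$ and $V_{a^*}$ are identified. For a free piece, let $\Omega_a\in I_{c_a}(V_a)$ be the sum of all complete flags. Applying the inclusions $\iota_{P_h}$ to the product of these tensors gives a vector
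\[
 \Omega(V)\ \in\ \bigotimes_{e}\ I_{c_h}(V_e)\otimes I_{c_{\bar h}}(V_e),
\]
where $h$ and $\bar h$ denote the ends of $e$.

\begin{df}
 A \emph{diagram} $D$ is a colouring together with a Hecke element $T_e$ from $c_h$ to $c_{\bar h}^\vee$ for each edge $e$. The \emph{diagram function} $f_D$ sends $V$ to the value of $\bigotimes_e\Sc{T_e-}{-}$ on $\Omega(V)$.
\end{df}

\begin{lemma}\label{derive}
 On objects of $\Gamma$ with position $m$, every diagram function is a uniform combination of functions $f_{D'}\circ\partial$ for diagrams $D'$ on $\Gamma(m)$. Conversely, the extension by zero of $f_{D'}\circ\partial$ equals $f_D$ for a diagram $D$ on $\Gamma$ that does not depend on the realization.
\end{lemma}

\begin{proof}
 Consider an edge $e$ whose ends $h$ and $\bar h$ have pieces $a$ and $b$, respectively. The pieces divide the letters at either end into blocks and so define two Young subgroups. Every permutation factors as $u'xu$ with additive lengths, where $u$ and $u'$ lie in these subgroups and $x$ has minimal length in its double coset. By linearity, it suffices for the first claim to treat diagrams with
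 \begin{equation}\label{factor}
  T_e=\bigl(\textstyle\bigotimes_b S_b\bigr)^\dagger\ T_x\ \bigl(\bigotimes_a S_a\bigr)
 \end{equation}
 for all $e$, where $S_a$ is a Hecke element from $c_a$ to some word $\tilde c_a$.

 The minimal permutation $x$ cuts $\tilde c_a$ into consecutive subwords $c_{ab}$, ordered by $b$. It moves $c_{ab}$ into the block of $b$, where these subwords are ordered by $a$. Let $F$ refine $P_h$ and let $G$ refine $P_{\bar h}$. If $G$ is in position $x$ to $F$, then a decomposition that exhibits this is a common splitting of $P_h$ and $P_{\bar h}$. Hence $\dim V_{ab}=|c_{ab}|$, both $F$ and $G$ refine the induced flags in the spaces $V_a$ and $V_b$, and they define the same flag in each $V_{ab}$. Conversely, these conditions imply that $G$ is in position $x$ to $F$, as one sees by refining a common splitting. Therefore $f_D(V)=0$ unless $V$ has position $m_{ab}=|c_{ab}|$. In that case, the bilinear form $\Sc{T_x\iota_{P_h}-}{\iota_{P_{\bar h}}-}$ first applies the adjoints of the inclusions $\iota$ for the induced flags in all $V_a$ and $V_b$, and then the pairings on the spaces $V_{ab}\simeq V_{ba}$.

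 We transpose this expression for $f_D(V)$. The pairings on the $V_{ab}$ become the tensors of the pairs of $\Gamma(m)$, where $(a,b)$ is coloured by $c_{ab}^\vee$. The tensor $(S_a\otimes S_{a^*})\Omega_a$ becomes the form $\Sc{S_{a^*}S_a^\dagger-}{-}$ on the edge $\{a,a^*\}$. If $b$ is free, then $T_u\Omega_b=q^{\ell(u)}\Omega_b$, and $\iota^\dagger\Omega_b$ is the product of the sums of all complete flags in the spaces $V_{ba}$. This produces the tensor of the free piece $(a,b)$ if $a$ is paired, and the number $[m_{ab}]_q!$ of complete flags if $a$ is free. Altogether
 \[
  f_D(V)=\kappa(q)\cdot\prod_{a,b\text{ free}}[m_{ab}]_q!\ \cdot f_{D'}(\partial V),
 \]
 where $D'$ has the Hecke elements $S_{a^*}S_a^\dagger$, and $\kappa\in R$ is the product of the eigenvalues of the $S_b$ on $\Omega_b$ for the free pieces $b$. This proves the first claim.

 Given $D'$, its colouring determines the words $c_{ab}$ and the permutations $x$. Put $S_a=1$ for the free pieces and for one piece of each pair, and let $S_{a^*}$ be the Hecke element of $D'$ on $\{a,a^*\}$. Then \eqref{factor} defines a diagram whose function is the extension by zero of $f_{D'}\circ\partial$, multiplied by a unit of $R$.
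\end{proof}

Let $s$ be an outline, and let $\lambda=(\lambda_w)$ assign to each of its bands a function from the palette to the partitions with $\sum_\rho|\rho|\,|\lambda_w(\rho)|=n_w$. We define a function on modules by
\[
 u_{s,\lambda}(X)=\begin{cases}\prod_w\chi^{\lambda_w}(g_w)&\text{if $X$ has outline $s$ and monodromies $g_w$,}\\ 0&\text{if $X$ has another outline.}\end{cases}
\]
Diagram functions on $\Gamma(d,r)$ are extended by zero to all modules.

\begin{prop}\label{span}
 Every diagram function on $\Gamma(d,r)$ is a uniform combination of functions $u_{s,\lambda}$. Every $u_{s,\lambda}$ is the function of a diagram that does not depend on the realization.
\end{prop}

\begin{proof}
 On a terminal frame, a diagram function is the product over all cycles $c$ of the traces of $g_cT$, where $T$ is the composite of the Hecke elements around $c$. Every such product occurs. Now apply Lemma \ref{traces}, then Lemma \ref{derive} along each shape, and Lemma \ref{shape}.
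\end{proof}

\subsection{The Hall product}
For functions on modules, put $(f'*f'')(X)=\sum_{U}f'(U)f''(X/U)$, where $U$ runs through the submodules of $X$.

\begin{prop}\label{product}
 Let $D'$ and $D''$ be diagrams on $\Gamma(d',r')$ and $\Gamma(d'',r'')$. Then $f_{D'}*f_{D''}$ is a uniform combination of diagram functions on the frames $\Gamma(d'+d'',r)$.
\end{prop}

\begin{proof}
 Let $X$ be an object of $\Gamma(d'+d'',r)$. We may assume that all numbers $\delta_\alpha=r_\alpha-r'_\alpha-r''_\alpha$ are nonnegative, since otherwise the product vanishes at $X$.

 Call a family $U$ of subspaces $U_h\subset X_h$, one for each \emph{side}, admissible if it has the dimensions $d'$ and if every arrow $\alpha:h\to h'$ maps $U_h$ to $U_{h'}$, with rank $r'_\alpha$ on $U$ and rank $r''_\alpha$ on $X/U$. The definition of $\Omega$ does not compare the two sides of a vertex. Hence we can form
 \[
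  \Theta=\sum_{U\text{ admissible}}\iota_U\bigl(\Omega(U)\otimes\Omega(X/U)\bigr).
 \]
 Applying the forms $\Sc{(T'_e\otimes T''_e)-}{-}$ to $\Theta$ gives $(f_{D'}*f_{D''})(X)$, because these forms kill all terms in which the two sides of some vertex carry different subspaces. So it suffices to write $\Theta$ as a sum of vectors $(\bigotimes_hS_h)\,\Omega(X)$, with colourings and Hecke elements $S_h$ that depend neither on $X$ nor on the realization.

 The vector $\Theta$ has one term for each of certain families of flags $F_h$ in $X_h$. Each $F_h$ is divided into six segments by its members $B'_h\subset Z'_h\subset U_h\subset B''_h\subset Z''_h$, where
 \begin{equation}\label{members}
  B'_{h'}=\alpha U_h,\qquad Z'_h=U_h\cap Z_h,\qquad B''_h=U_h+B_h,\qquad Z''_h=\alpha^{-1}(U_{h'})
 \end{equation}
 for $\alpha:h\to h'$. Segments $2$ and $5$ are arbitrary complete flags. The arrow $\alpha$ carries segments $3$ and $6$ of $F_h$ to segments $1$ and $4$ of $F_{h'}$.

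 We describe these families without reference to $U$. The flag $B_h\subset Z_h\subset X_h$ induces three subquotients on each step of $F_h$. Call the step \emph{low}, \emph{middle} or \emph{high} if only the first, second or third of them is nonzero. We claim that a family of flags with the prescribed dimensions occurs in $\Theta$ if and only if the following conditions hold.
 \begin{enumerate}[label=(\roman*)]
  \item The steps in segments $1$ and $4$ are low and those in segments $3$ and $6$ are high. The steps in segment $2$ are low or middle, and those in segment $5$ are middle or high.
  \item For each $\alpha:h\to h'$, the two flags in $X_h/Z_h\simeq B_{h'}$ induced by $F_h$ and $F_{h'}$ are in position $1\times\sigma_\alpha\times1$ for some $\sigma_\alpha\in S_{\delta_\alpha}$.
 \end{enumerate}
 In (ii), the three factors refer to the high steps in segments $3$, $5$, $6$ of $F_h$ and to the low steps in segments $1$, $2$, $4$ of $F_{h'}$. The central group has $\delta_\alpha$ steps by a dimension count.

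 If the family occurs, then (i) follows at once from \eqref{members}. Both flags in (ii) contain $\alpha U_h=B'_{h'}$ and $\alpha Z''_h=U_{h'}\cap B_{h'}$. They agree below the first of these members because $\alpha$ matches segment $3$ with segment $1$, and above the second because it matches segment $6$ with segment $4$. This is (ii).

 Conversely, assume (i) and (ii), and denote the five dividing members as before. Condition (i) gives $B'_h\subset B_h$, $Z'_h=U_h\cap Z_h$, $B''_h=U_h+B_h$ and $Z_h\subset Z''_h$. Condition (ii) gives $\alpha U_h=B'_{h'}$ and $\alpha Z''_h=U_{h'}\cap B_{h'}$. Hence \eqref{members} holds and $U$ is admissible. The two identity factors in (ii) say that $\alpha$ matches the segments as required. This proves the claim.

 We split $\Theta$ according to the $\sigma_\alpha$ and to the sets of low, middle and high steps, and consider one part. Let $x_h$ be the shuffle that takes the sequence of the low, middle and high steps to their order in $F_h$. Let $G_h$ be a flag with this sorted sequence of steps that refines $B_h\subset Z_h$. By choosing a common splitting, we see that $F_h$ is in position $x_h$ to $G_h$ exactly if it has the given low, middle and high steps and induces $G_h$. Thus this part of $\Theta$ arises from $\Omega(X)$ by applying $T_{1\times\sigma_\alpha\times1}$ to each piece $B_{h'}$ and then $T_{x_h}$ at each side. Here a paired piece of $X$ is coloured by $c'\,\one^{\delta_\alpha}c''$ if it has the words $c'$ in $D'$ and $c''$ in $D''$. The tensors attached to the flags agree as well: in both expressions the steps of segments $3$ and $6$ are tied to those of segments $1$ and $4$ by the isomorphisms induced by $\alpha$, and all other steps have the colour $\one$.
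\end{proof}

Propositions \ref{span} and \ref{product} combine to the following result.

\begin{thm}\label{characters}
 For every palette, the product $u_{s',\lambda'}*u_{s'',\lambda''}$ is a uniform combination of the functions $u_{s,\lambda}$ of the same palette.\qed
\end{thm}

\subsection{Character sums}
We recall Green's description of the characters of $\GL_n(k)$ (\cite{Gre}, \cite[Ch.~IV]{Mac}). The colours of degree $d$ correspond to the orbits $\{\theta,\theta^q,\dots\}$ of length $d$ of characters of $k_d^\times$. If $\rho$ corresponds to $\theta_\rho$, then $\rho^\vee$ corresponds to $\theta_\rho^{-1}$, and $\epsilon(\rho)=\theta_\rho(-1)$. Write $\mathrm N_{n/d}$ for the norm from $k_n$ to $k_d$. Then
\begin{equation}\label{green}
 \chi^\lambda(g)=\sum_{(\rho_j,n_j,x_j)_j} a(q)\ \prod_j\theta_{\rho_j}\bigl(\mathrm N_{n_j/|\rho_j|}(x_j)\bigr).
\end{equation}
The sum is over the finite sequences in which $\lambda(\rho_j)$ is not empty, $n_j$ is a multiple of $|\rho_j|$, the element $x_j$ lies in $k_{n_j}^\times$, and the conjugates $x_j^{q^i}$ with $0\leq i<n_j$ list the eigenvalues of $g$ with their multiplicities. The coefficient $a\in\Q[t]$ is built from characters of symmetric groups and Green polynomials. It depends only on the partitions $\lambda(\rho)$ and degrees $|\rho|$, on the pairs $(\rho_j,n_j)$, and on the Frobenius orbits of the $x_j$ with their lengths and Jordan types.

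Green's labelling by partitions agrees with that of \eqref{bimodule} up to a transposition that does not depend on $\rho$ or $q$. Indeed, for a fixed $\rho$ both labellings turn products of Schur functions into parabolic induction (\cite{HL83}), so they differ at most by transposition (\cite[\S3]{Zel}). For $r_\rho=2$, the operator $T'_s$ has trace zero, so its eigenvalue $q^{|\rho|}$ always belongs to the constituent of smaller degree.

\begin{thm}\label{polynomial}
 For every type there is a $\varphi\in\Q[t]$ such that $F^L_{M,N}=\varphi(q)$ for all $q$ and all triples of this type in $\cM(\F_q)$. If no bands occur, then $\varphi$ can be chosen to depend on the strings only.
\end{thm}

\begin{proof}
 It suffices to find such a $\varphi$ in $R$. Indeed, a rational function with integer values at infinitely many integers is a polynomial, and finitely many values can be interpolated.

 Write $g_N\in\prod_w\GL_{n_w}(k)$ for the family of monodromies of $N$, and $z_N$ for the order of its centralizer. This order is the value of a unit of $R$ that is determined by the type. We expand the characteristic functions of $N$ and $M$ by the orthogonality relations and obtain
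 \begin{equation}\label{fourier}
  F^L_{M,N}=\frac1{z_Nz_M}\sum_{\lambda',\lambda'',\lambda} r^{\lambda}_{\lambda',\lambda''}\ \overline{\chi^{\lambda'}(g_N)}\ \overline{\chi^{\lambda''}(g_M)}\ \chi^{\lambda}(g_L).
 \end{equation}
 Here the sum is over all triples of irreducible characters, and $r^{\lambda}_{\lambda',\lambda''}$ is the coefficient of $u_{s,\lambda}$ in $u_{s',\lambda'}*u_{s'',\lambda''}$ for the outlines $s$, $s'$, $s''$ of $L$, $N$, $M$. If there are no bands, then the sum has one term, and Theorem \ref{characters} for the palette $\{\one\}$ finishes the proof.

 In general, the colours that occur in a term, their duals and $\one$ form a palette that is labelled by $(\lambda',\lambda'',\lambda)$. Up to isomorphism, finitely many labelled palettes are possible for the given outlines. We fix one. The corresponding terms of \eqref{fourier} are given by its realizations, modulo the free action of its automorphism group. By Theorem \ref{characters}, the coefficient $r^{\lambda}_{\lambda',\lambda''}$ is the value of one element of $R$ for all of them. After inserting \eqref{green}, it remains to evaluate sums of the form
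 \begin{equation}\label{sum}
  \sum_{(\theta_\rho)}\ \prod_j\theta_{\rho_j}\bigl(\mathrm N_{n_j/|\rho_j|}(x_j)\bigr)^{\pm1}.
 \end{equation}
 The conjugates of the $x_j$ now list $\Sigma$ with multiplicities, and $(\theta_\rho)$ runs through the families of characters that define a realization. Each realization comes from $\prod|\rho|$ families.

 The conditions $\theta_\rho(-1)=\epsilon(\rho)$ can be imposed by factors $\frac12(1+\epsilon(\rho)\theta_\rho(-1))$. The remaining conditions say that the orbits have full length, that they are distinct, that duals are respected and that $\theta_\one=1$. They form a Boolean combination of $\theta_\one=1$ and of equations $\theta_{\rho'}=\theta_\rho^{\pm q^i}$ with $|\rho|=|\rho'|$ and $0\leq i<|\rho|$. By inclusion and exclusion, we may instead sum over the solutions of a system of such equations, with additional signs in the arguments.

 After eliminating variables and dropping those that are forced to be trivial, this sum is a product of sums $\sum_\theta\theta(y)$. In each of them, $\theta$ runs through the characters of some $k_d^\times$ that are fixed by a subgroup $\Delta\subset\Z/d\times\{\pm1\}$, where $(i,\pm1)$ acts by $\theta\mapsto\theta^{\pm q^i}$. The element $y$ is, up to sign, a product of factors $\mathrm N_{n_j/d}(x_j)^{\pm q^{i_j}}$ for distinct indices $j$. None of these manipulations depends on $q$. There are three cases.
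 \begin{itemize}
  \item $\Delta$ is generated by $(e,1)$ with $e\mid d$. Then the sum is $q^e-1$ if $\mathrm N_{d/e}(y)=1$, and zero otherwise.
  \item $\Delta$ is generated by $(e,-1)$ with $2e\mid d$. Then the sum is $q^e+1$ if $y'=\mathrm N_{d/2e}(y)$ satisfies $(y')^{q^e}/y'=1$, and zero otherwise.
  \item $\Delta$ contains $(0,-1)$. Then the condition is $\theta^2=1$. The sum is $1$ for even $q$. For odd $q$, it is $2$ if $\mathrm N_{d/1}(y)$ is a square in $k$, and zero otherwise.
 \end{itemize}
 The equations in the first two cases involve each $x_j^{q^i}$ with $0\leq i<n_j$ at most once, with exponent $\pm1$. So part (c) of the type decides whether they hold. It also decides whether $q$ is even, through the relation $1=-1$. The last case is then decided by part (d). Hence \eqref{sum} is a polynomial in $q$ that depends only on the type.
\end{proof}

\begin{cor}\label{eventual}
 Every special biserial algebra over a finite field has Hall polynomials.
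\end{cor}

\begin{proof}
 Let $k''$ contain square roots of $-1$ and of all eigenvalues in $\Sigma$. Then the type of the triple is the same over all finite extensions of $k''$.
\end{proof}

\begin{ex}[Multiplicative relations]\label{ex1}
 Consider the gentle algebra with arrows $a,b:1\to2$ and $c,d:2\to3$ and relations $cb=da=0$. Let $\lambda,\mu,\nu\in k^\times$. Let $L$ have dimension vector $(1,2,1)$, with $ca=1$ and $db=\nu$. Let $M$ have dimension vector $(1,1,0)$, with $b=\lambda a\neq0$, and let $N$ have dimension vector $(0,1,1)$, with $d=\mu c\neq0$. For $r\in k^\times$, the vector $ra(1)+b(1)$ generates a submodule with parameter $\nu/r$, whose quotient has parameter $-r$. Hence $F^L_{M,N}$ is $1$ if $\lambda\mu=-\nu$, and $0$ otherwise.
\end{ex}

\begin{ex}[Quadratic residues]\label{ex2}
 Take all arrows from $\{1,1'\}$ to $\{2,2'\}$ and from $\{2,2'\}$ to $\{3,3'\}$. Consider the gentle algebra whose nonzero paths of length two are
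 \[
  1\to2\to3,\qquad 1'\to2\to3',\qquad 1\to2'\to3',\qquad 1'\to2'\to3.
 \]
 Let $L$ have dimension $2$ at $2$ and $2'$ and dimension $1$ elsewhere, and let these paths act by $1$, $1$, $1$ and $\nu$. Let $x,y\in L_2$ and $x',y'\in L_{2'}$ be the images of $1\in L_1$ and $1\in L_{1'}$. For $r,r'\in k^\times$, the vectors $rx+y$ and $r'x'+y'$ generate a band module $N$ with parameter $\mu=rr'/\nu$. The quotient is a band module $M$ with parameter $\lambda=r/r'$. Hence $F^L_{M,N}$ is the number of solutions of $r^2=\lambda\mu\nu$.
\end{ex}

\section{Elliptic curves for tubular and skew-gentle algebras}

\subsection{A family of algebras with six simple modules}
Let $\lambda_1,\dots,\lambda_4\in k^\times$ be such that no three of them are equal. Let $S_\lambda$ be the algebra with vertices $u,v,1,2,3,4$, with arrows $a,b:u\to v$ and $c_i:v\to i$, and with relations
\[
 c_i(b-\lambda_ia)=0\qquad\text{for }i=1,\dots,4.
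\]
If the $\lambda_i$ are distinct, then $S_\lambda^{\mathrm{op}}$ is the extension of the Kronecker algebra by four simple regular modules from different tubes. It is tubular of type $(2,2,2,2)$, and so $S_\lambda$ is tubular and tame (\cite[Ch.~5]{Rin84}). If $\lambda_1=\lambda_2\neq\lambda_3=\lambda_4$, then a change of arrows turns the relations into $c_1a=c_2a=c_3b=c_4b=0$. This algebra is skew-gentle (\cite{GdP}) and therefore tame (\cite{CB89}).

\begin{thm}\label{elliptic}
 After a finite extension of $k$, there are $S_\lambda$-modules $L$, $M$, $N$ and an elliptic curve $C$ over $k$ such that
 \[
  \bigl|\,F^{L\otimes K}_{M\otimes K,\,N\otimes K}-\#C(K)\,\bigr|\leq48
 \]
 for all finite extensions $K$ of $k$. Consequently, $S_\lambda$ does not have Hall polynomials.
\end{thm}

We construct the curve first. Let $Y_\mu\subset\P^3$ be the quadric
\[
 (s_1-s_2)(s_3-s_4)=\mu\,(s_1-s_3)(s_2-s_4).
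\]
For $\mu\neq0,1$, it is a cone over a smooth conic, with vertex $o=[1:1:1:1]$. Let $Y'_\nu$ be the image of $Y_\nu$ under $s_i\mapsto\lambda_is_i$. Its vertex is $o'=[\lambda_1:\lambda_2:\lambda_3:\lambda_4]$.

\begin{lemma}\label{transversal}
 There are $\mu,\nu\in\bar k\setminus\{0,1\}$ such that $Y_\mu$ and $Y'_\nu$ meet transversally.
\end{lemma}

\begin{proof}
 As no three $\lambda_i$ are equal, we have $o'\notin Y_\mu$ and $o\notin Y'_\nu$ for almost all $\mu$ and $\nu$. Then transversality can fail only if the two cones have a common tangent plane. Such a plane contains $o$ and $o'$.

 Suppose that a plane $\sum p_is_i=0$ through $o$ is tangent to infinitely many $Y_\mu$. Then the discriminant of the restricted quadratic form vanishes on the whole pencil. So the plane contains the singular lines of the three pairs of planes in the pencil. This means $p_1+p_j=0$ for $j=2,3,4$, and together with $\sum p_i=0$ it forces characteristic $2$ and the plane $\sum s_i=0$. Likewise, only the plane $\sum s_i/\lambda_i=0$ can be tangent to infinitely many $Y'_\nu$. These two planes are different.

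 Choose $\mu$ such that $Y_\mu$ is not tangent to $\sum s_i/\lambda_i=0$ and not tangent to all planes through $o$ and $o'$. Then it is tangent to finitely many planes through $o$ and $o'$, and for almost all $\nu$ none of them is tangent to $Y'_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
 Enlarge $k$ so that it contains $\mu$ and $\nu$ as in Lemma \ref{transversal}. Then $C=Y_\mu\cap Y'_\nu$ is a smooth, geometrically connected curve of genus $1$ and degree $4$ that does not lie in a plane. It contains the four coordinate points.

 Choose vectors $e_1,\dots,e_4\in k^2$ and linear forms $z_1,\dots,z_4$ on $k^2$ whose cross ratios, in the normalization used for $Y_\mu$, are $\mu$ and $\nu$. We define three modules.
 \begin{itemize}
  \item $N_u=0$, $N_v=k^2$ and $N_i=k^2/ke_i$, with the projections $c_i$.
  \item $L_u=k^2$, $L_v=k^2\oplus k^2$ and $L_i=k$, with $a(x)=(x,0)$, $b(x)=(0,x)$ and $c_i(x,y)=z_i(x+\lambda_iy)$.
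  \item $M_u=M_v=k^2$ and $M_i=0$, with $a=\mathrm{diag}(1,0)$ and $b=\mathrm{diag}(0,1)$.
 \end{itemize}
 We work over $K$. Since $\End(N)=K$, the Hall number counts the monomorphisms $f:N\to L$ with cokernel $M$, up to scalars. A homomorphism $f$ is a pair $(A,B)$ of endomorphisms of $K^2$ with
 \begin{equation}\label{hom}
  z_i\bigl((A+\lambda_iB)e_i\bigr)=0\qquad\text{for }i=1,\dots,4.
 \end{equation}
 If $f_v$ is injective, then the determinant of $xb-ya$ on the cokernel is a nonzero multiple of $\det(xA+yB)$. A Kronecker module of dimension $(2,2)$ is isomorphic to $M$ exactly if this determinant is a nonzero multiple of $xy$. If $\det(xA+yB)$ has this form, then $f$ is automatically injective, since all $A+\lambda_iB$ are invertible. So we count the solutions of \eqref{hom} with
 \[
  A(x)=\xi(x)\,p\qquad\text{and}\qquad B(x)=\xi'(x)\,p',
 \]
 where $(p,p')$ is a basis of $K^2$ and $(\xi,\xi')$ is a basis of its dual.

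 Define points of $\P^1(K)$ by $s_i=\xi(e_i)/\xi'(e_i)$ and $t_i=-z_i(p')/z_i(p)$. Then \eqref{hom} reads $s_i=\lambda_it_i$. The quadruple $(s_i)$ determines $(\xi,\xi')$ up to a common factor, and it runs through all quadruples of distinct points with cross ratio $\mu$. The same holds for $(t_i)$, $(p,p')$ and $\nu$. Two choices give proportional maps $f$ exactly if the quadruples $(s_i)$ differ by a factor in $K^\times$. Thus the Hall number is the number of $K^\times$-orbits of quadruples $(s_i)$ such that both $(s_i)$ and $(s_i/\lambda_i)$ consist of distinct points and have the cross ratios $\mu$ and $\nu$, respectively.

 The orbits with finite entries are the points of $C(K)$ outside the twelve planes $s_i=s_j$ and $s_i/\lambda_i=s_j/\lambda_j$. These planes contain at most $48$ points of $C$. If $s_i=\infty$, then the two conditions become the equations of the tangent planes of $Y_\mu$ and $Y'_\nu$ at the $i$-th coordinate point. They are independent linear equations in the other three entries, so there is at most one such orbit for each $i$. This proves the estimate.

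 Assume that the Hall number equals $\varphi(q^m)$ over all extensions $\F_{q^m}$ of some field $\F_q$, and write $\#C(\F_{q^m})=q^m+1-a_m$. By Hasse's bound, $\varphi(q^m)-q^m=O(q^{m/2})$, so $\varphi(t)-t$ is constant. Hence the $a_m$ are bounded, which contradicts the identity $a_m^2-a_{2m}=2q^m$.
\end{proof}

\begin{rem}
 The quiver Grassmannian of all submodules of $L$ with the dimension vector of $N$ is the usual Grassmannian $\Gr(2,4)$. The elliptic curve becomes visible only when the isomorphism types of both the submodule and the quotient are fixed.
\end{rem}

\subsection{Wild quivers}
As in \cite{LW}, a curve can be transported to every wild quiver by a full exact embedding.

\begin{cor}\label{wild}
 The path algebra of an acyclic quiver $Q$ over a finite field has Hall polynomials if and only if $Q$ is not wild.
\end{cor}

\begin{proof}
 For Dynkin and extended Dynkin quivers, the existence is proven in \cite{Rin90}, \cite{Hub} and \cite{DR}. If $Q$ is wild, then $\bar kQ$ is strictly wild (\cite[Ch.~XIX]{SS}). So there is a bimodule that defines a fully faithful exact functor from the $S_\lambda\otimes\bar k$-modules to the $\bar kQ$-modules. It is defined over a finite field, and the functor is fully faithful and exact over all finite extensions of this field. Such a functor preserves Hall numbers, since $F^L_{M,N}\,|\Aut M|\,|\Aut N|$ is the number of exact sequences $0\to N\to L\to M\to0$. Now apply Theorem \ref{elliptic}.
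\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{Bed} R.~B\'edard, On the Brauer liftings for modular representations. \emph{J. Algebra} 93 (1985).

\bibitem{BR} M.~C.~R. Butler and C.~M. Ringel, Auslander--Reiten sequences with few middle terms and applications to string algebras. \emph{Comm. Algebra} 15 (1987).

\bibitem{CY} H.~Chen and D.~Yang, On the Ringel--Hall algebra of the gentle one-cycle algebra $\Lambda(n-1,1,1)$. arXiv:2402.03652.

\bibitem{CB89} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem. \emph{J. London Math. Soc.} 40 (1989).

\bibitem{CB18} W.~Crawley-Boevey, Classification of modules for infinite-dimensional string algebras. \emph{Trans. Amer. Math. Soc.} 370 (2018).

\bibitem{DR} B.~Deng and S.~Ruan, Hall polynomials for tame type. \emph{J. Algebra} 475 (2017). arXiv:1512.03504.

\bibitem{GPf} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}. Oxford University Press, 2000.

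\bibitem{GdP} C.~Gei{\ss} and J.~A. de~la Pe\~na, Auslander--Reiten components for clans. \emph{Bol. Soc. Mat. Mexicana} 5 (1999).

\bibitem{GP} I.~M. Gelfand and V.~A. Ponomarev, Indecomposable representations of the Lorentz group. \emph{Russian Math. Surveys} 23 (1968).

\bibitem{Gre} J.~A. Green, The characters of the finite general linear groups. \emph{Trans. Amer. Math. Soc.} 80 (1955).

\bibitem{Hai} F.~Haiden, Legendrian skein algebras and Hall algebras. \emph{Math. Ann.} 381 (2021).

\bibitem{HL80} R.~B. Howlett and G.~I. Lehrer, Induced cuspidal representations and generalised Hecke rings. \emph{Invent. Math.} 58 (1980).

\bibitem{HL83} R.~B. Howlett and G.~I. Lehrer, Representations of generic algebras and finite groups of Lie type. \emph{Trans. Amer. Math. Soc.} 280 (1983).

\bibitem{Hub} A.~Hubery, Hall polynomials for affine quivers. \emph{Represent. Theory} 14 (2010). arXiv:math/0703178.

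\bibitem{JS} A.~Joyal and R.~Street, The category of representations of the general linear groups over a finite field. \emph{J. Algebra} 176 (1995).

\bibitem{KK} S.~Kasjan and J.~Kosakowska, The existence of Hall polynomials for $x^2$-bounded invariant subspaces of nilpotent linear operators. arXiv:2012.12744.

\bibitem{Kon} M.~Kontsevich, Notes on motives in finite characteristic. In \emph{Algebra, arithmetic, and geometry, Vol.~II}, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem{LW} O.~Lorscheid and T.~Weist, Representation type via Euler characteristics and singularities of quiver Grassmannians. \emph{Bull. London Math. Soc.} 51 (2019).

\bibitem{Lus} G.~Lusztig, Parabolic character sheaves, I. \emph{Mosc. Math. J.} 4 (2004).

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.

\bibitem{Rin84} C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}. Lecture Notes in Math. 1099, Springer, 1984.

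\bibitem{Rin90} C.~M. Ringel, Hall algebras. In \emph{Topics in algebra}, Banach Center Publ. 26, 1990.

\bibitem{SS} D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~3}. Cambridge University Press, 2007.

\bibitem{Zel} A.~V. Zelevinsky, \emph{Representations of finite classical groups}. Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}
\end{small}

\end{document}
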